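\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\RR}{\mathcal R}

\title{Completion and Factorization of Localized Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a finitely supported matrix convolution on $\Z^d$ has a finitely supported left inverse. The theorems of Quillen, Suslin and Swan complete it to an invertible convolution and, when there are at least three channels, factor it into lifting steps. We prove completion and factorization without any translation invariance, in every dimension and on every relatively separated index set. Every banded matrix with a banded left inverse can be completed to a banded matrix with a banded inverse, and it is a product of finitely many lifting steps and a weighted injection. The range of every banded idempotent has a finitely supported basis with a finitely supported dual, and this basis is $\ell^p$-stable for all $p$. All bounds are independent of the size of the matrix. It follows that compactly supported biorthogonal wavelets exist for arbitrary nested spaces with local dual bases, and that every idempotent integral operator with a bounded kernel of finite range comes from a compactly supported biorthogonal system.
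\end{abstract}

\section{Introduction}

Let $a=(a(j))_{j\in\Z^d}$ be a finitely supported sequence of $m\times n$ matrices. It defines a convolution operator and a symbol,
\[
(C_ac)(j)=\sum_{k\in\Z^d}a(j-k)c(k),\qquad \hat a(z)=\sum_{j\in\Z^d}a(j)z^j .
\]
Two nondegeneracy conditions on $C_a$ are basic in spline and wavelet theory. The first is \emph{$\ell^p$-stability}, the equivalence of $\|C_ac\|_{\ell^p}$ and $\|c\|_{\ell^p}$. It holds exactly when $\hat a$ has rank $n$ on the torus, so it does not depend on $p$ \cite{JM2}. The second is the existence of a finitely supported left inverse. It holds exactly when $\hat a$ has rank $n$ on all of $(\C\setminus\{0\})^d$; see \cite{BR}. Under the second condition the structure of $C_a$ is completely known.

\begin{theorem}[\cite{Qui,Su76,Su77,Swan}]\label{classical}
If $C_a$ has a finitely supported left inverse, then $\hat a$ consists of the first $n$ columns of a matrix that is invertible over the Laurent polynomials. For $m\ge3$, that matrix is a product of elementary matrices and a diagonal matrix of monomials.
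\end{theorem}

The first assertion is what produces compactly supported multivariate wavelets from a refinable function \cite{JM5,DT}. The second reduces the wavelet transform to lifting steps \cite{DS,PWo}.

Irregular meshes and non-uniform sampling lead to operators that are localized but have no symbol. Shin and Sun \cite{SS} carried the theory of the first condition over to such operators. They treated infinite matrices in the Sj\"ostrand class, synthesis operators and integral operators, and showed that stability is independent of $p$ and that left inverses are localized. Tessera \cite{Te} obtained related results on doubling spaces, and he records that the extension to the Schur class conjectured in \cite{SS} is false. These results take a stable system as given. They do not say how such systems are built, whether one can be completed, or whether a localized subspace contains a localized stable basis at all. We answer these questions for operators of finite range, by proving the analogue of Theorem \ref{classical} for the same three classes of operators.

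\bigskip

Call a matrix \emph{banded} if its entries are bounded and vanish beyond a fixed distance from the diagonal. A \emph{lifting step} splits the indices into two sets, and adds to the coordinates in the first set a banded combination of the coordinates in the second.

\begin{theorem}\label{intro.matrix}
Let $\Lambda,\Lambda'\subset\Z^d$, and let $A=(a(\lambda,\lambda'))_{\lambda\in\Lambda,\lambda'\in\Lambda'}$ be a banded matrix with a banded left inverse. Then columns can be added to $A$ so as to give a banded matrix with a banded inverse. Moreover $A=L_1\cdots L_kM$, where the $L_i$ are lifting steps and $M$ is a banded matrix with one nonzero entry in each column and at most one in each row.
\end{theorem}

For square matrices and $d=1$, factorizations of this kind are due to Strang \cite{St1,St2}, and to Gross, Nesme, Vogts and Werner \cite{GNVW} in the unitary case. Their arguments cut the line at points, which leaves finite-dimensional problems. To our knowledge, neither assertion was known for $d\ge2$ without periodicity.

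\bigskip

Call a family of functions \emph{local} if the functions are uniformly bounded and are supported in balls of a fixed radius about a relatively separated set of centres.

\begin{theorem}\label{intro.wavelet}
Let $V^0\subset V^1\subset L^2(\R^d)$ be closed subspaces, each spanned by a local family that has a local biorthogonal family. Then the given basis of $V^0$ extends to a local Riesz basis of $V^1$ that has a local biorthogonal family.
\end{theorem}

Carnicer, Dahmen and Pe\~na \cite{CDP} describe all such ``stable completions'' in terms of one of them, and the lifting scheme of Sweldens \cite{Sw} also starts from an initial completion. In several variables the initial completion has come either from Theorem \ref{classical} or from special structure, such as interpolation. Theorem \ref{intro.wavelet} shows that it always exists.

\bigskip

\begin{theorem}\label{intro.integral}
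Let $T$ be an idempotent integral operator on $L^2(\R^d)$ whose kernel $K_T$ is bounded and vanishes when $|x-y|$ is large. Then there are biorthogonal local families $\{\phi_\lambda\}$ and $\{\tilde\phi_\lambda\}$ with
\[
K_T(x,y)=\sum_\lambda\phi_\lambda(x)\overline{\tilde\phi_\lambda(y)}\quad\text{almost everywhere}.
\]
\end{theorem}

Ranges of localized idempotents are the reproducing kernel spaces of Nashed and Sun \cite{NS}, who constructed localized frames for them. In solid state physics, a localized basis of such a range is a Wannier basis. For projections of finite range, compactly supported bases were known on the line \cite{SHR} and under periodicity, where the question is governed by Theorem \ref{classical}; see \cite{Read}. In the plane, finite range is known to force the Hall conductance to vanish \cite{KF}. On $\Z^2$, Bols \cite{Bols} has recently shown that a vanishing Chern number yields an exponentially decaying basis. Theorem \ref{intro.integral} gives compact supports in every dimension. It becomes false if the kernel is merely assumed to have Gaussian decay; see Section \ref{sec.integral}.

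\bigskip

The proofs have two parts. In the first we are allowed to border a matrix with an identity matrix. We cut $\R^d$ into parallel slabs, which lowers the dimension at the cost of one new Laurent variable. The cut is the one used in \cite{GNVW,St1}, and the exchange of a space direction for a Laurent variable goes back to Bass \cite{Bass} and to Pedersen and Weibel \cite{Ped,PW}. The categories in \cite{Ped,PW} allow unbounded entries and unboundedly many indices per unit cube, so they give no stable bases. We keep both bounds by making all cuts at once and by passing to a valuation ring. In the second part we remove the border. This rests on a dimension count that bounds the stable rank of the ring of banded matrices. The use of a stable rank bound on small summands follows Rieffel \cite{Rie}.

\bigskip

The scalar field $\F$ is $\R$ or $\C$, and $|x|$ is the maximum norm on $\R^d$. We write $I_X$ for the identity matrix indexed by $X$, $\chi_S$ for multiplication by the characteristic function of $S$, and $\delta_\lambda$ for a unit coordinate vector. The disjoint union of $k$ copies of $X$ is $kX$.

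\section{Completion and factorization for localized infinite matrices}\label{sec.matrix}

This section contains the two main results, Theorem \ref{idempotent} on idempotents and Theorem \ref{main}, which contains Theorem \ref{intro.matrix}. Corollary \ref{uniform} makes them uniform, and Corollary \ref{approx} applies them to stable matrices in the Sj\"ostrand class.

A family $\Lambda$ of points of $\R^d$, possibly with repetitions, is \emph{relatively separated} if the largest number $R(\Lambda)$ of its points in a translate of $[0,1)^d$ is finite. A matrix $A=(a(\lambda,\lambda'))_{\lambda\in\Lambda,\lambda'\in\Lambda'}$ has \emph{bandwidth at most $r$} if $a(\lambda,\lambda')=0$ for $|\lambda-\lambda'|>r$. Let $\B(\Lambda,\Lambda')$ be the set of banded matrices, that is, those with bounded entries and finite bandwidth, and put $\B(\Lambda)=\B(\Lambda,\Lambda)$. Banded matrices act on all sequences, and they are bounded on every $\ell^p$. Throughout, ``invertible'' means having a banded inverse.

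A map $\pi:\Lambda'\to\Lambda$ is \emph{bounded} if $\sup|\pi(\lambda')-\lambda'|<\infty$. A \emph{monomial matrix} is a banded matrix with at most one nonzero entry in each row and column, whose nonzero entries are bounded away from zero. A \emph{lifting step} on $\Lambda$ is a matrix
\[
L=I+\chi_S\,T\,(I-\chi_S),\qquad S\subset\Lambda,\quad T\in\B(\Lambda).
\]
Inverses and adjoints of lifting steps are lifting steps, and so are their conjugates by invertible monomial matrices.

\begin{theorem}\label{idempotent}
Let $\Gamma$ be relatively separated, and let $P\in\B(\Gamma)$ satisfy $P^2=P$. Then there are $\Lambda\subset\Gamma$, $U\in\B(\Gamma,\Lambda)$ and $V\in\B(\Lambda,\Gamma)$ such that
\[
UV=P,\qquad VU=I_\Lambda .
\]
The set $\Lambda$ is unique up to a bounded bijection.
\end{theorem}

The columns of $U$ are thus an $\ell^p$-stable basis of $P\ell^p(\Gamma)$ for every $1\le p\le\infty$, and the rows of $V$ are the dual functionals.

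We say that $A\in\B(\Lambda,\Lambda')$ is \emph{locally stable} if there are constants $C$ and $\rho$ such that
\begin{equation}\label{locstable}
|c(\lambda')|\le C\max_{|\lambda-\lambda'|\le\rho}|(Ac)(\lambda)|
\end{equation}
for all $\lambda'\in\Lambda'$ and all sequences $c$, of arbitrary growth.

\begin{theorem}\label{main}
Let $\Lambda,\Lambda'$ be relatively separated. For $A\in\B(\Lambda,\Lambda')$ the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is locally stable.
\item[(ii)] $GA=I$ for some $G\in\B(\Lambda',\Lambda)$.
\item[(iii)] There are $\Lambda''\subset\Lambda$ and $U\in\B(\Lambda,\Lambda'')$ such that $(A\ \ U)\in\B(\Lambda,\Lambda'\sqcup\Lambda'')$ is invertible.
\item[(iv)] $A=L_1\cdots L_kM$, where the $L_i$ are lifting steps on $\Lambda$ and $M$ is a monomial matrix with no zero column.
\end{enumerate}
In (iii), any given $G$ as in (ii) can be made the first block row of the inverse.
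\end{theorem}

In particular, the invertible banded matrices are generated by lifting steps, invertible diagonal matrices and bounded permutations. The permutations are needed. The shift on $\Z$ has a compression to the half-line of nonzero Fredholm index, whereas the other generators have index zero. Each lifting step is in turn a finite product of lifting steps that act on disjoint pairs of indices: write $L-I$ as a finite sum of matrices with at most one nonzero entry in each row and column. This gives block diagonal factors with blocks of size at most two, as in \cite{St1}.

\begin{corollary}\label{uniform}
For all $d,R,r,C$ there is a constant $K$ with the following property. Suppose that the given index sets, finite or infinite, have at most $R$ points in any translate of $[0,1)^d$. Suppose that $P$, or $A$ and $G$, have bandwidth at most $r$ and entries at most $C$ in modulus. Then the matrices in Theorems \ref{idempotent} and \ref{main}, including the inverse in (iii), can be chosen with bandwidth and entries at most $K$. Also $k\le K$, and the nonzero entries of $M$ are at least $1/K$ in modulus.
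\end{corollary}

The constant $K$ is obtained by contradiction, and we have no explicit bound for it.

Recall that the Sj\"ostrand class $\mathcal C(\Lambda,\Lambda')$ consists of the matrices with
\[
\|A\|_{\mathcal C}=\sum_{j\in\Z^d}\ \sup_{\lambda-\lambda'\in j+[0,1)^d}|a(\lambda,\lambda')|<\infty .
\]
By \cite[Theorem 2.1]{SS}, the set $\mathcal S$ of $\ell^p$-stable matrices in this class does not depend on $p\in[1,\infty]$. The next result identifies those members of $\mathcal S$ that can be approximated by transforms with local reconstruction.

\begin{corollary}\label{approx}
Let $\Lambda,\Lambda'$ be relatively separated subsets of $\R^d$. A matrix $A\in\mathcal S$ is a limit in $\mathcal C(\Lambda,\Lambda')$ of locally stable banded matrices if and only if it can be joined to a monomial matrix by a continuous path in $\mathcal S$.
\end{corollary}

Theorems \ref{idempotent} and \ref{main} also hold for index sets in a doubling metric space with boundedly many points in each unit ball, which is the setting of \cite{Te}. Indeed, by Assouad's theorem \cite{Ass} the square root of the metric has a bi-Lipschitz embedding in some $\R^d$, and this embedding leaves the class of banded matrices unchanged.

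\bigskip

We now prepare the proofs. For idempotent matrices over a unital ring $\RR$, write $P\sim Q$ if $P=UV$ and $Q=VU$ for some $U,V$. The group $K_0(\RR)$ is generated by the classes $[P]$, with direct sum as addition, and $[P]=[Q]$ means that $P\oplus I_k\sim Q\oplus I_k$ for some $k$. Let $E_N(\RR)\subset GL_N(\RR)$ be the subgroup generated by the elementary matrices. Then $K_1(\RR)=\varinjlim GL_N(\RR)/E_N(\RR)$, which we write additively. We use five classical facts.

\begin{enumerate}
\item[(F1)] The groups $K_0$ and $K_1$ are unchanged when $\RR$ is replaced by $M_k(\RR)$. In $K_1$ one has $[u\oplus v]=[uv]=[u]+[v]$, and $[1+ab]=[1+ba]$ whenever $1+ab$ is invertible \cite[Chapters II, III]{Wei}.
\item[(F2)] (Bass.) There is a homomorphism $\partial:K_1(\RR[z^{\pm1}])\to K_0(\RR)$, natural in $\RR$, which vanishes on the image of $K_1(\RR)$ and satisfies $\partial[zP+I-P]=[P]$ for every idempotent $P$ \cite[III.3.6]{Wei}.
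\item[(F3)] (Grothendieck.) If $\RR$ is a regular Noetherian local ring, then $K_0(\RR[z_1^{\pm1},\dots,z_m^{\pm1}])$ is generated by $[1]$ \cite[II.7.8]{Wei}.
\item[(F4)] (Local uniformization.) Every finite subset of a valuation ring containing $\mathbb Q$ lies in a regular Noetherian local subring \cite{Zar}.
\item[(F5)] (Vaserstein.) Suppose that for every left invertible column $(a_1,\dots,a_{\nu+1})^t$ over $\RR$ there are $w_1,\dots,w_\nu\in\RR$ such that $(a_i+w_ia_{\nu+1})_{i\le\nu}$ is left invertible. Then for $N\ge\nu+2$, every matrix in $GL_N(\RR)$ with zero class in $K_1(\RR)$ lies in $E_N(\RR)$ \cite{Va}.
\end{enumerate}

The induction requires slightly more general index sets. A \emph{$d$-configuration} is a countable set $\Gamma$ whose elements each carry a label and a position in $\R^d$, such that the elements with any one label form a relatively separated family, with a bound $R(\Gamma)$ independent of the label. The distance $|\gamma-\gamma'|$ is the distance of the positions if the labels agree, and is infinite otherwise. All the definitions above make sense for configurations, and \emph{we prove Theorems \ref{idempotent} and \ref{main} for configurations}. A $0$-configuration is a union of blocks of bounded size, one for each label. Put
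\[
\B_m(\Gamma)=\B(\Gamma)[z_1^{\pm1},\dots,z_m^{\pm1}],
\]
so that $\B_m(k\Gamma)=M_k(\B_m(\Gamma))$. The relation $\sim$ is also used for idempotents on different configurations, with $U$ and $V$ banded.

Let $d\ge1$, and let $\Gamma=\bigsqcup_{i\in\Z}S_i$ be a partition such that the last coordinate varies by at most a fixed constant on each $S_i$. Drop the last coordinate and adjoin $i$ to the label. The result is a $(d-1)$-configuration $\Gamma'$, which we call a \emph{slicing} of $\Gamma$. The ring $\B_m(\Gamma')$ is the unital subring of $\B_m(\Gamma)$ formed by the matrices that are block diagonal for the partition.

The count in our first lemma is that of \cite[Proposition 2.5]{SS}.

\begin{lemma}\label{hall}
If $V\in\B(\Lambda,\Lambda')$ has a left inverse, there is a bounded injection $\Lambda'\to\Lambda$. If $V$ is invertible, there is a bounded bijection.
\end{lemma}

\begin{proof}
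Let $V$ have bandwidth at most $r$, and let $S\subset\Lambda'$ be finite. The columns indexed by $S$ are linearly independent, so at least $\#S$ elements of $\Lambda$ lie within distance $r$ of $S$. The marriage theorem for locally finite graphs \cite{Hall} gives the injection. If $V$ is invertible, there are bounded injections in both directions. The Cantor--Bernstein bijection agrees at each point with one of them or with the inverse of the other, so it is bounded.
\end{proof}

Consider the following statement.
\begin{quote}
$(\mathrm S_d)$\quad For every $d$-configuration $\Gamma$, every $m\ge0$ and every idempotent $P\in\B_m(\Gamma)$, there are $k\ge1$ and $X,Y\subset k\Gamma$ with $P\oplus I_X\sim I_Y$.
\end{quote}
Equivalently, all the groups $K_0(\B_m(\Gamma))$ are generated by the classes $[\chi_S]$, $S\subset\Gamma$.

\begin{lemma}\label{dimzero}
Statement $(\mathrm S_0)$ holds. Moreover, if $\Gamma$ is a $0$-configuration, every invertible $u\in\B(\Gamma)$ has the form $L_1\cdots L_kM$, with lifting steps $L_i$ and an invertible monomial matrix $M$.
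\end{lemma}

\begin{proof}
The blocks of $P$ are idempotent Laurent polynomial matrices whose sizes, exponents and coefficients are uniformly bounded. Define the \emph{cost} of a block $p$ as the least integer $c$ for which there are $s,t\le c$ and Laurent polynomial matrices $U,V$, with exponents and coefficients at most $c$ in modulus, such that
\begin{equation}\label{cost}
p\oplus I_s=UV,\qquad VU=I_t .
\end{equation}
The cost is infinite if there is no such $c$. If the costs are bounded, the direct sum of the relations \eqref{cost} gives $(\mathrm S_0)$.

Otherwise choose blocks $p_n$ of a common size, with repetitions allowed, such that $p_n$ has cost at least $n$. Fix a free ultrafilter $\omega$ on $\mathbb N$. In the field $\F^{\mathbb N}/\omega$, let $\mathcal O$ be the subring of classes of bounded sequences. For every nonzero $x$ in the field, either $x$ or $1/x$ lies in $\mathcal O$. Hence $\mathcal O$ is a valuation ring containing $\mathbb Q$.

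The sequence $(p_n)$ defines an idempotent matrix $p$ over $\mathcal O[z_1^{\pm1},\dots,z_m^{\pm1}]$. By (F4), its finitely many coefficients lie in a regular local subring. By (F3), $p$ satisfies \eqref{cost} for some $s,t$ and some $U,V$ with coefficients in $\mathcal O$. Represent the finitely many coefficients of $U$ and $V$ by bounded sequences. The finitely many scalar equations in \eqref{cost} then hold for all $n$ in some member of $\omega$. So infinitely many $p_n$ have cost below a fixed constant, which is a contradiction.

For the second assertion, apply Gaussian elimination with partial pivoting to each block. This gives $u=\Pi T_-DT_+$, where $\Pi$ is a permutation, $D$ is diagonal, $T_\pm$ are unit triangular in each block, and the entries of $T_-$ have modulus at most one. The blocks have bounded size, so $T_-^{-1}$ is bounded. Therefore $DT_+$ and its inverse are bounded, and hence so are $D$, $D^{-1}$ and $T_+$. Taken column by column in all blocks at once, $T_-$ and $T_+$ are products of at most $R(\Gamma)$ lifting steps each. Finally, move $\Pi$ and $D$ to the right by conjugation.
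\end{proof}

For related results on families of Laurent polynomial matrices that depend continuously on a parameter, see \cite{CT}. The next lemma is the inductive step.

\begin{lemma}\label{slicing}
Let $d\ge1$ and assume $(\mathrm S_{d-1})$. Let $\Gamma$ be a $d$-configuration, and let $u\in\B_m(\Gamma)$ be invertible. Then there are $k\ge1$ and slicings $\Gamma_1,\Gamma_2$ of $(k+1)\Gamma$ such that
\begin{equation}\label{twolayers}
u\oplus I_{k\Gamma}=g\,\Pi\,v ,
\end{equation}
where $g$ is invertible in $\B_m(\Gamma_1)$, $v$ is invertible in $\B_m(\Gamma_2)$, and $\Pi$ is the matrix of a bounded permutation of $(k+1)\Gamma$.
\end{lemma}

\begin{proof}
Let $u$ and $u^{-1}$ have bandwidth at most $r>0$, and write $t(\gamma)$ for the last coordinate of $\gamma$. In $\Gamma$, and in any multiple of $\Gamma$, put
\[
\Omega_i=\{\gamma:\ (2i-1)r\le t(\gamma)<(2i+1)r\},\qquad i\in\Z .
\]
For a subset $Z$, let $\theta_i(Z)$ be multiplication by the characteristic function of $(Z\cap\Omega_i)\cup\bigcup_{l>i}\Omega_l$. Let $\Gamma^+\subset\Gamma$ be the union of the upper halves $\{\gamma\in\Omega_i:t(\gamma)\ge2ir\}$. The $(\gamma,\gamma')$ entry of $u\theta_i(\Gamma^+)u^{-1}$ is
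\[
\sum_{t(\eta)\ge2ir}u(\gamma,\eta)\,u^{-1}(\eta,\gamma').
\]
If $\gamma$ or $\gamma'$ lies above $\Omega_i$, the restriction on $\eta$ omits only zero terms, and we get the entry of the identity. If $\gamma$ or $\gamma'$ lies below $\Omega_i$, all terms vanish. With respect to the part below $\Omega_i$, the set $\Omega_i$ and the part above it, we therefore have
\begin{equation}\label{window}
u\,\theta_i(\Gamma^+)\,u^{-1}=0\oplus Q_i\oplus I .
\end{equation}
The matrix $Q=\bigoplus_iQ_i$ is an idempotent in $\B_m(\Gamma')$, where $\Gamma'$ is the slicing by the sets $\Omega_i$.

By $(\mathrm S_{d-1})$ there are sets $X,Y\subset k\Gamma'$, which we may take to be disjoint, and matrices $U,V$ that are banded for the slicing, such that
\[
Q':=Q\oplus I_X=UV,\qquad VU=I_Y .
\]
On $(\Gamma\sqcup X)\sqcup Y$ define
\[
g=\begin{pmatrix}I-Q'&U\\ V&0\end{pmatrix}.
\]
Since $Q'U=U$ and $VQ'=V$, we have $g^2=I$ and $g(Q'\oplus0)g=0\oplus I_Y$. Extend $g$ by the identity to $(k+1)\Gamma$. It is invertible in $\B_m(\Gamma_1)$, where $\Gamma_1$ is the slicing of $(k+1)\Gamma$ by the $\Omega_i$.

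Put $h=g(u\oplus I_{k\Gamma})$ and $Z=\Gamma^+\sqcup X$. By \eqref{window}, conjugating $\theta_i(Z)$ by $u\oplus I$ gives $0$ below $\Omega_i$, the restriction of $Q'\oplus0$ on $\Omega_i$, and $I$ above $\Omega_i$. As $g$ preserves each $\Omega_l$, it follows that
\[
h\,\theta_i(Z)\,h^{-1}=\theta_i(Y)\qquad\text{for all }i .
\]
Subtracting consecutive identities gives $h\chi_{S_i}=\chi_{S_i'}h$, where
\[
S_i=(Z\cap\Omega_i)\cup(\Omega_{i+1}\setminus Z),\qquad S_i'=(Y\cap\Omega_i)\cup(\Omega_{i+1}\setminus Y).
\]
The partitions $(S_i)$ and $(S_i')$ define slicings $\Gamma_2$ and $\Gamma_3$, and $h$ is an invertible banded matrix from $\Gamma_2$ to $\Gamma_3$ with Laurent coefficients. Set $z_1=\dots=z_m=1$ and apply Lemma \ref{hall}. We obtain a bounded bijection $\Gamma_2\to\Gamma_3$. It maps $S_i$ onto $S_i'$, and both sets lie in $\Omega_i\cup\Omega_{i+1}$, so it is also a bounded permutation of $(k+1)\Gamma$. Let $\Pi$ be its matrix. Then $v=\Pi^{-1}h$ is invertible in $\B_m(\Gamma_2)$, and \eqref{twolayers} holds.
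\end{proof}

We can now prove bordered forms of both theorems.

\begin{proposition}\label{bordered}
Let $d\ge0$.
\begin{enumerate}
\item[(a)] Statement $(\mathrm S_d)$ holds.
\item[(b)] For every $d$-configuration $\Gamma$, each element of $K_1(\B(\Gamma))$ is the class of an invertible monomial matrix in $\B(\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The case $d=0$ is in Lemma \ref{dimzero}. Assume $(\mathrm S_{d-1})$, and let $P\in\B_m(\Gamma)$ be idempotent. With $z=z_{m+1}$, the matrix $u=zP+I-P$ is invertible in $\B_{m+1}(\Gamma)$. Factor it as in \eqref{twolayers}, and apply (F2) to the ring $\RR=\B_m((k+1)\Gamma)$. The matrix $\Pi$ does not involve $z$, so
\[
[P\oplus0]=\partial[u\oplus I]=\partial[g]+\partial[v]\qquad\text{in }K_0(\RR).
\]
By naturality, the two terms on the right come from $K_0(\B_m(\Gamma_1))$ and $K_0(\B_m(\Gamma_2))$. By $(\mathrm S_{d-1})$, these groups are generated by classes of diagonal idempotents. Identifying $K_0(\RR)$ with $K_0(\B_m(\Gamma))$, we see that $[P]$ is an integer combination of classes $[\chi_S]$, $S\subset\Gamma$. This gives $(\mathrm S_d)$.

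(b) The classes of invertible monomial matrices in $\B(\Gamma)$ form a subgroup $H$ of $K_1(\B(\Gamma))$. We first show that $H$ contains the class of every invertible monomial matrix on $k\Gamma$. For diagonal matrices this follows from (F1).

Let $\Pi$ be the matrix of a bounded permutation $\pi$ of $k\Gamma$. Form a bipartite multigraph on two copies of $\Gamma$, with one edge for each $\xi\in k\Gamma$, joining the element of $\Gamma$ that underlies $\xi$ to the one that underlies $\pi(\xi)$. This multigraph is $k$-regular. By the marriage theorem it splits into $k$ perfect matchings, which are bounded permutations of $\Gamma$. If $\Pi_1,\dots,\Pi_k$ are their matrices, then
\[
\Pi=\Sigma\,(\Pi_1\oplus\dots\oplus\Pi_k)\,\Sigma',
\]
where $\Sigma$ and $\Sigma'$ permute the $k$ copies of each element. Every $k\times k$ permutation matrix is a product of $\operatorname{diag}(\pm1,1,\dots,1)$ and elementary integer matrices, and there are only $k!$ of them. So $\Sigma$ and $\Sigma'$ have the classes of diagonal matrices with entries $\pm1$, and $[\Pi]\in H$.

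A lifting step $L$ has class zero, by (F1) with $a=\chi_S$ and $b=L-I$, since $ab=b$ and $ba=0$. Thus (b) holds for $d=0$ by Lemma \ref{dimzero}, applied to the multiples of $\Gamma$. For $d\ge1$, represent a given class by an invertible matrix on a multiple of $\Gamma$, and factor it by Lemma \ref{slicing} with $m=0$. By induction, $g$ and $v$ have the classes of monomial matrices on $\Gamma_1$ and $\Gamma_2$. These are monomial matrices on a multiple of $\Gamma$. So all three factors have classes in $H$.
\end{proof}

It remains to remove the border. For $d$-configurations, put
\[
\nu=2^{d+2}+1 .
\]

\begin{lemma}\label{kernel}
Suppose that there is a bounded injection $\nu X\to\Lambda$. Then for every $T\in\B(X,\Lambda)$ there is $W\in\B(\Lambda,X)$ with $W^*W=I_X$ and $TW=0$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda=\nu X$. Let $T$ have bandwidth at most $r>0$. Let $b(x,\rho)$ be the number of elements of $X$ within distance $\rho$ of $x\in X$, so that
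\[
1\le b(x,\rho)\le R(X)(2\rho+1)^d .
\]
Fix $l$ with $2^{(d+1)l}>R(X)(2^{l+1}r+1)^d$. For each $x$ there is $\rho_x\in\{r,2r,\dots,2^{l-1}r\}$ with
\begin{equation}\label{doubling}
b(x,2\rho_x)\le2^{d+1}b(x,\rho_x),
\end{equation}
since otherwise $b(x,2^lr)>2^{(d+1)l}$. Well-order $X$ so that $\rho_x$ is nondecreasing.

We choose recursively unit vectors $w_x\in\ell^2(\nu X)$, supported within distance $\rho_x$ of $x$, which lie in the kernel of $T$ and are orthogonal to all earlier vectors. The vectors with the required support form a space of dimension $\nu\,b(x,\rho_x)$. On this space, $Tw=0$ amounts to at most $b(x,\rho_x+r)\le b(x,2\rho_x)$ linear equations. Orthogonality to an earlier $w_y$ is automatic unless $|x-y|\le\rho_x+\rho_y\le2\rho_x$, so it adds at most $b(x,2\rho_x)$ equations. By \eqref{doubling}, the total is at most $2^{d+2}b(x,\rho_x)$, which is less than the dimension. Hence $w_x$ exists. Let $W$ have the columns $w_x$.
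\end{proof}

\begin{lemma}\label{straighten}
Suppose that there is a bounded injection $\nu X\to\Lambda$, and that $V=\binom{V_1}{V_2}\in\B(\Lambda\sqcup X,X)$ has a banded left inverse. Then:
\begin{enumerate}
\item[(a)] $V_1+WV_2$ has a banded left inverse for some $W\in\B(\Lambda,X)$;
\item[(b)] $EV=\binom{0}{I_X}$ for a product $E$ of three lifting steps.
\end{enumerate}
In particular, every ring $\B(X)$ satisfies the hypothesis of (F5).
\end{lemma}

\begin{proof}
Let $G_1V_1+G_2V_2=I$. Lemma \ref{kernel} with $T=V_1^*$ gives $W$ with $W^*W=I$ and $W^*V_1=0$. Put $V_1'=V_1+WV_2$. Then $(I-WW^*)V_1'=V_1$ and $W^*V_1'=V_2$. Hence $G'=G_1(I-WW^*)+G_2W^*$ is a left inverse of $V_1'$, which proves (a). For (b) take
\[
E=\begin{pmatrix}I&-V_1'\\0&I\end{pmatrix}
\begin{pmatrix}I&0\\(I-V_2)G'&I\end{pmatrix}
\begin{pmatrix}I&W\\0&I\end{pmatrix}.
\]
The last assertion is (a) with $\Lambda=\nu X$.
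\end{proof}

In the following proofs, an \emph{$r$-component} of $\Gamma$ is a class of the equivalence relation generated by $|\gamma-\gamma'|\le r$. A matrix of bandwidth at most $r$ is block diagonal for the $r$-components.

\begin{proof}[Proof of Theorem \ref{idempotent}]
Let $P$ have bandwidth at most $r>0$. We must show that $P\sim I_\Lambda$ for some configuration $\Lambda$.

\emph{Step 1: we may assume that $P$ has no zero column.} Let $J$ be the inclusion matrix of the set $\{\gamma:P\delta_\gamma\ne0\}$, so that $P=PJJ^*$. Put $P'=J^*PJ$. Then $(PJ)(J^*P)=P$ and $(J^*P)(PJ)=P'$, and $P'$ is an idempotent of bandwidth at most $r$. The identity $PJ=PJP'$ shows that $P'$ has no zero column. Replace $P$ by $P'$.

\emph{Step 2: small components.} Put $D=6(\nu+1)r$. On the $r$-components of diameter at most $D$, let the columns of $U$ be orthonormal bases of the ranges of the blocks of $P$, and put $V=U^*P$. These matrices are banded, with $UV=P$ and $VU=I$. So we may assume that all $r$-components have diameter greater than $D$.

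Then each $x\in\Gamma$ is joined, by steps of length at most $r$, to a point at distance greater than $D/2$ from $x$. Along this chain we find points $y_0(x),\dots,y_\nu(x)$ with
\[
3ir\le|y_i(x)-x|<(3i+1)r .
\]
They lie within distance $D/2$ of $x$, and their mutual distances exceed $2r$.

\emph{Step 3: cancellation.} By Proposition \ref{bordered}, $P\oplus I_X\sim I_Y$ for some $X,Y\subset k\Gamma$. Split $X$ into finitely many sets, in each of which the mutual distances exceed $D+2r$. It suffices to remove these sets one at a time. So let $X=X'\sqcup X_1$, where $X_1$ is one of them, and put $Q=P\oplus I_{X'}$. Let $Y$ be any configuration with $Q\oplus I_{X_1}\sim I_Y$. We show that $Q\sim I_{Y'}$ for some $Y'\subset Y$.

There are banded matrices $(U\ \ V)$ and $\binom{U'}{V'}$ with
\begin{equation}\label{relations}
UU'+VV'=I_Y,\qquad U'U=Q,\qquad U'V=0,\qquad V'V=I_{X_1}.
\end{equation}
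The vectors $P\delta_{y_i(x)}$, for $x\in X_1$ and $0\le i\le\nu$, are nonzero and have disjoint supports. Normalize them in $\ell^2$ and extend them by zero to $X'$. They become the columns of a banded matrix $W$, indexed by $(\nu+1)X_1$, with $W^*W=I$ and $QW=W$. By \eqref{relations}, $UW$ has the left inverse $W^*U'$. Lemma \ref{hall} therefore gives a bounded injection $(\nu+1)X_1\to Y$. Using one of the copies of $X_1$, we can write $Y=Y'\sqcup X_1$, with a bounded injection $\nu X_1\to Y'$.

Apply Lemma \ref{straighten}(b) to $V$. Replacing $U,V$ by $EU,EV$ and $U',V'$ by $U'E^{-1},V'E^{-1}$ preserves \eqref{relations}. So we may assume that $V$ is the inclusion matrix of $X_1$ in $Y$. Let $J$ now be the inclusion matrix of $Y'$. Then $J^*V=0$ and $JJ^*=I-VV^*$, whence
\[
(J^*U)(U'J)=J^*(I-VV')J=I_{Y'},\qquad (U'J)(J^*U)=U'(I-VV^*)U=Q .
\]
Thus $Q\sim I_{Y'}$. After finitely many steps we have $P\sim I_\Lambda$.

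Finally, let $P=UV$ and $VU=I_\Lambda$. By Lemma \ref{hall} there is a bounded injection $\Lambda\to\Gamma$, so we may take $\Lambda\subset\Gamma$. If also $P=U_1V_1$ and $V_1U_1=I_{\Lambda_1}$, then $V_1U$ has the inverse $VU_1$. Lemma \ref{hall} then gives a bounded bijection $\Lambda\to\Lambda_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). By \eqref{locstable}, $c(\lambda')$ is a linear function of the finite vector $((Ac)(\lambda))_{|\lambda-\lambda'|\le\rho}$, of norm at most $C$ for the maximum norm. Extend it by the Hahn--Banach theorem. The coefficients of the extension form row $\lambda'$ of $G$. The implication (ii)$\Rightarrow$(i) is immediate.

(ii)$\Rightarrow$(iii). By Theorem \ref{idempotent}, $I-AG=UV$ with $VU=I_{\Lambda''}$ and $\Lambda''\subset\Lambda$. Then
\[
GU=G(I-AG)U=0,\qquad VA=V(I-AG)A=0 .
\]
Hence $\binom GV$ is the inverse of $(A\ \ U)$. This also proves the last assertion of the theorem.

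(iv)$\Rightarrow$(ii). Lifting steps are invertible, and $M$ has a monomial left inverse.

(iii)$\Rightarrow$(iv). By Lemma \ref{hall}, there is a bounded bijection $\Lambda'\sqcup\Lambda''\to\Lambda$. It therefore suffices to write an invertible $u\in\B(\Lambda)$ as a product of lifting steps and an invertible monomial matrix, and then to keep the columns that correspond to $\Lambda'$.

Let $u$ and $u^{-1}$ have bandwidth at most $r$, and put $N=\nu+2$. The $r$-components with fewer than $N$ elements are the blocks of a $0$-configuration, and Lemma \ref{dimzero} factors $u$ there. So we may assume that every $r$-component has at least $N$ elements.

Choose a maximal family of disjoint $N$-element subsets of $\Lambda$, each connected by steps of length at most $r$. Let $S$ contain one element from each. The union of the family is in bounded bijection with $NS$. Any other element of $\Lambda$ lies in some connected $N$-element set, which meets the family by maximality. So it lies within distance $2Nr$ of $S$. Up to a bounded bijection, we thus have
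\[
\Lambda=NS\sqcup X_1\sqcup\dots\sqcup X_l ,
\]
where each $X_i$ has a bounded injection into $S$.

Apply Lemma \ref{straighten}(b) to the columns of $u$ indexed by $X_l$. We obtain a product $E$ of lifting steps with
\[
Eu=\begin{pmatrix}u_1&0\\ B&I_{X_l}\end{pmatrix}
=\begin{pmatrix}I&0\\ Bu_1^{-1}&I\end{pmatrix}\begin{pmatrix}u_1&0\\0&I_{X_l}\end{pmatrix}.
\]
Here $u_1$ is invertible, because $(Eu)^{-1}$ also fixes the coordinate vectors of $X_l$ and so has the same triangular form. Repeat this for $X_{l-1},\dots,X_1$. We find that $u$ is a product of lifting steps and a matrix $u'\oplus I$, where $u'\in GL_N(\B(S))$.

By Proposition \ref{bordered}(b), $u'$ has the same class in $K_1(\B(S))$ as an invertible monomial matrix $M_0\in\B(S)$. By Lemma \ref{straighten} and (F5), the matrix $u'(M_0\oplus I)^{-1}$ lies in $E_N(\B(S))$. Elementary matrices over $\B(S)$ are lifting steps on $NS$, so the factorization is complete.
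\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
Suppose that for each integer $n$ there is an example that satisfies the hypotheses but not the conclusion with $K=n$. Give the $n$th example the label $n$. The direct sum of the examples is a banded matrix on $d$-configurations, and Theorem \ref{idempotent} or Theorem \ref{main} applies to it. The resulting matrices are block diagonal for the labels. Their restrictions satisfy the conclusion for all the examples with one constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{approx}]
Let $A\in\mathcal S$. Then $A^*A$ has a bounded inverse on $\ell^2$, so by Sj\"ostrand's lemma \cite{Sj}, \cite[Corollary 2.4]{SS}, the left inverse $G=(A^*A)^{-1}A^*$ is in the Sj\"ostrand class. Every $A'$ close to $A$ has the form
\[
A'=(I+(A'-A)G)A=e^ZA,\qquad Z\in\mathcal C(\Lambda,\Lambda).
\]
Hence $\mathcal S$ is open, and its path components are the orbits of the group generated by the exponentials. In particular the components are open.

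If $A$ is a limit of locally stable banded matrices, one of them lies in the component of $A$. Write it as $L_1\cdots L_kM$. Replacing each $L_i$ by $I+t(L_i-I)$, $0\le t\le1$, joins it to $M$ in $\mathcal S$.

Conversely, let $A=e^{Z_1}\cdots e^{Z_k}M$ with $M\in\mathcal S$ monomial. Banded matrices are dense, so it suffices to approximate $e^Z$, for banded $Z$, by invertible banded matrices. Split $\Lambda$ into finitely many sets $S_i$, in each of which the mutual distances exceed the bandwidth of $Z$. Then $Z$ is the sum of a diagonal matrix and the matrices $\chi_{S_i}Z\chi_{S_j}$, $i\ne j$. The exponential of any multiple of one of these summands is an invertible diagonal matrix or a lifting step. The Lie product formula gives the approximation.
\end{proof}

\section{Completion for localized synthesis operators}\label{sec.synthesis}

We turn to synthesis operators. The main result, Theorem \ref{wavelet}, is a more precise form of Theorem \ref{intro.wavelet}.

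A family $\Phi=\{\phi_\lambda\}_{\lambda\in\Lambda}$ of measurable functions on $\R^d$ is \emph{local} if $\Lambda$ is relatively separated and there are $C,r$ such that $|\phi_\lambda|\le C$ and $\phi_\lambda(x)=0$ for $|x-\lambda|>r$. For every $1\le p\le\infty$, the operators
\[
S_\Phi c=\sum_{\lambda\in\Lambda}c(\lambda)\phi_\lambda,\qquad
S_\Phi^*f=(\langle f,\phi_\lambda\rangle)_{\lambda\in\Lambda}
\]
are then bounded from $\ell^p$ to $L^p$ and from $L^p$ to $\ell^p$, respectively. Put $V_p(\Phi)=S_\Phi\ell^p(\Lambda)$. Two local families $\Phi,\tilde\Phi$ with the same index set form a \emph{local pair} if $S_{\tilde\Phi}^*S_\Phi=I$. In that case both synthesis operators are $\ell^p$-stable for all $p$.

\begin{theorem}\label{wavelet}
Let $(\Phi^0,\tilde\Phi^0)$ and $(\Phi,\tilde\Phi)$ be local pairs with $V_2(\Phi^0)\subset V_2(\Phi)$. Then there are local families $\Psi,\tilde\Psi$ with the following properties.
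\begin{enumerate}
\item[(a)] $(\Phi^0\cup\Psi,\ \tilde\Phi^0\cup\tilde\Psi)$ is a local pair.
\item[(b)] $V_p(\Phi)=V_p(\Phi^0)\oplus V_p(\Psi)$ for all $1\le p\le\infty$. If $V_2(\tilde\Phi^0)\subset V_2(\tilde\Phi)$, then also $V_p(\tilde\Phi)=V_p(\tilde\Phi^0)\oplus V_p(\tilde\Psi)$.
\item[(c)] $S_{\Phi^0\cup\Psi}=S_\Phi L_1\cdots L_kM$, with lifting steps $L_i$ and an invertible monomial matrix $M$.
\end{enumerate}
The number $k$, and the bounds and support radii of $\Psi$ and $\tilde\Psi$, depend only on $d$ and on the constants $C$, $r$, $R(\Lambda)$ of the given families.
\end{theorem}

No relation between the two index sets is assumed, and there is no dilation. The last sentence of the theorem matters in multiresolution analysis. If the bases at all levels have the same constants after rescaling, then so do the wavelets at all levels.

\begin{corollary}
Let $\Phi^0$ and $\Phi$ be orthonormal local families with $V_2(\Phi^0)\subset V_2(\Phi)$. Then $V_2(\Phi)\ominus V_2(\Phi^0)$ has a local Riesz basis whose dual basis in the same space is also local.
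\end{corollary}

This is the case $\tilde\Phi^0=\Phi^0$, $\tilde\Phi=\Phi$ of the theorem. We do not assert that the local basis can be taken orthonormal.

\begin{proof}[Proof of Theorem \ref{wavelet}]
The matrices $A=S_{\tilde\Phi}^*S_{\Phi^0}$ and $G=S_{\tilde\Phi^0}^*S_\Phi$ are banded. The inclusion of the spaces gives $S_{\Phi^0}=S_\Phi A$, and hence $GA=I$. By Theorem \ref{main} there are banded $U,V$ such that $F=(A\ \ U)$ has the inverse $\binom GV$. Define $\Psi$ and $\tilde\Psi$ by
\[
S_\Psi=S_\Phi U,\qquad S_{\tilde\Psi}=S_{\tilde\Phi}V^* .
\]
These families are local, and the identities $GA=I$, $GU=0$, $VA=0$, $VU=I$ give (a).

We have $S_{\Phi^0\cup\Psi}=S_\Phi F$, and $F$ is invertible on every $\ell^p$. This gives the first part of (b). If the dual spaces are nested, then $S_{\tilde\Phi^0}=S_{\tilde\Phi}G^*$. So $S_{\tilde\Phi^0\cup\tilde\Psi}=S_{\tilde\Phi}(F^{-1})^*$, which gives the second part. Property (c) is Theorem \ref{main}(iv) for $F$. The dependence of the constants follows from Corollary \ref{uniform}.
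\end{proof}

\section{Stable bases for localized integral operators}\label{sec.integral}

Finally we consider integral operators
\[
Tf(x)=\int_{\R^d}K_T(x,y)f(y)\,dy
\]
with measurable kernels that satisfy, for some constants $C$ and $r$,
\begin{equation}\label{kernelbound}
|K_T(x,y)|\le C,\qquad K_T(x,y)=0\ \text{ for }|x-y|>r .
\end{equation}
No regularity of the kernel is required. A local pair $(\Phi,\tilde\Phi)$ gives an idempotent $S_\Phi S_{\tilde\Phi}^*$ of this type. The next theorem, which contains Theorem \ref{intro.integral}, says that there are no others.

\begin{theorem}\label{integral}
Let $T$ satisfy \eqref{kernelbound} and $T^2=T$. Then $T=S_\Phi S_{\tilde\Phi}^*$ for a local pair $(\Phi,\tilde\Phi)$ whose constants depend only on $d,C,r$. In particular $T(L^p)=V_p(\Phi)$, and $S_\Phi$ is $\ell^p$-stable, for every $1\le p\le\infty$.
\end{theorem}

The finite range in \eqref{kernelbound} cannot be relaxed to decay of the kind assumed in \cite{SS}, or even to Gaussian decay. On $\C=\R^2$, the kernel
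\[
K(z,w)=\exp\big(\pi z\bar w-\tfrac\pi2|z|^2-\tfrac\pi2|w|^2\big),
\]
where $|\cdot|$ is now the complex modulus, defines an orthogonal projection and satisfies $|K(z,w)|=e^{-\pi|z-w|^2/2}$. Its range is the weighted Bargmann image of $L^2(\R)$. By a theorem of Gr\"ochenig and Malinnikova \cite[Theorem 1]{GM}, this range has no Riesz basis with $|\phi_\lambda(z)|\le C(1+|z-\lambda|)^{-3}$.

\begin{proof}[Proof of Theorem \ref{integral}]
For $j\in\Z^d$ let $\chi_j$ be the characteristic function of $j+[0,1)^d$. Let $H_j$ be the space of all $f\in L^2$ with $Tf=f$ that vanish outside the cube $\Delta_j=j+[-r,r+1]^d$. If $e_1,\dots,e_s\in H_j$ are orthonormal, comparison with the Hilbert--Schmidt norm gives
\[
s=\sum_i\|T\chi_{\Delta_j}e_i\|_2^2\le\|T\chi_{\Delta_j}\|_{HS}^2\le C^2(2r)^d(2r+1)^d .
\]
So the spaces $H_j$ have uniformly bounded dimension.

Choose an orthonormal basis $\{e_{j,i}\}_i$ of each $H_j$, and put $\tilde e_{j,i}=\chi_jT^*e_{j,i}$. Placing $(j,i)$ at the point $j$ gives a relatively separated family $\Gamma$. The Cauchy--Schwarz inequality bounds both $e_{j,i}=Te_{j,i}$ and $\tilde e_{j,i}$ by $C(2r)^{d/2}$. Hence $\mathcal E=\{e_{j,i}\}$ and $\tilde{\mathcal E}=\{\tilde e_{j,i}\}$ are local families. Since $T\chi_jf\in H_j$ for every $f\in L^2$,
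\[
S_{\mathcal E}S_{\tilde{\mathcal E}}^*f=\sum_j\sum_i\langle T\chi_jf,e_{j,i}\rangle e_{j,i}=\sum_jT\chi_jf=Tf .
\]
Also $TS_{\mathcal E}=S_{\mathcal E}$. Therefore the banded matrix $P=S_{\tilde{\mathcal E}}^*S_{\mathcal E}$ satisfies $P^2=S_{\tilde{\mathcal E}}^*TS_{\mathcal E}=P$.

By Theorem \ref{idempotent}, $P=UV$ with $VU=I_\Lambda$. Define local families by $S_\Phi=S_{\mathcal E}U$ and $S_{\tilde\Phi}=S_{\tilde{\mathcal E}}V^*$. Then
\[
S_{\tilde\Phi}^*S_\Phi=VPU=I_\Lambda,\qquad
S_\Phi S_{\tilde\Phi}^*=S_{\mathcal E}PS_{\tilde{\mathcal E}}^*=T^2=T .
\]
The second identity implies that the two kernels agree almost everywhere, so it holds on every $L^p$. The two identities together give $T(L^p)=V_p(\Phi)$ and the stability. The dependence of the constants follows from Corollary \ref{uniform}.
\end{proof}

\end{document}
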